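\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sin}{\Sigma^{\rm in}}
\newcommand{\Sout}{\Sigma^{\rm out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bm}{\mathbf m}

\begin{document}

\title{Chaotic solutions of the finite Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kuramoto model
$$
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N .
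$$
For every $N\ge5$ and every $K>0$ we find an open set of natural frequencies for which the flow has positive topological entropy, and the waiting times between certain phase slips can follow an arbitrary sequence of symbols. We also obtain invariant measures with a number of positive Lyapunov exponents proportional to $N$. The proofs combine a resonant normal form with the Stretching Along Paths method, and use no numerical computation.
\end{abstract}

\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 34C15; 34C28; 37B40.}

\section{Introduction}

The subject of this paper is the Kuramoto model
\begin{equation}\label{kur}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N,
\end{equation}
where $\theta_j\in\TT=\RR/2\pi\ZZ$, the natural frequencies $\omega_j$ are real numbers and $K>0$ is the coupling strength. Multiplying $\omega$ and $K$ by the same positive number only changes the unit of time. The phase differences obey an autonomous system on $\TT^{N-1}$. Since flows on compact surfaces have zero topological entropy \cite{You}, chaos is impossible for $N\le3$. We ask whether it occurs for larger $N$.
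\medbreak
The model was introduced in \cite{Kur}, and its rigorous theory is mostly concerned with synchronization \cite{DB}, with identical oscillators \cite{WS} and with the limit $N\to\infty$ \cite{Str,Chi,KL}. Our question comes from the simulations of Maistrenko, Popovych and Tass \cite{MPT,PMT}. They observed chaos in \eqref{kur} from $N=4$ on, and found that about half of the Lyapunov exponents can be positive. This \emph{phase chaos} has since been examined in more detail, see for instance \cite{CGP,BPM}. To the best of our knowledge, however, the evidence is entirely numerical, and positive entropy has not been proved for any choice of $N$, $K$ and $\omega$.
\medbreak
Here we give an affirmative answer for every $N\ge5$, with results of two kinds. First, suppose that five of the frequencies are suitably close to $0,1,2,3,9$, that the others are generic, and that the coupling is weak. We construct solutions for which the angle $\theta_2-2\theta_3+\theta_4$ is almost constant for long times, separated by slips of one full turn. The waiting times can be chosen, independently of each other, in any of $M$ disjoint windows (Theorem \ref{main}). In particular the entropy is positive. It follows that, at weak coupling, \emph{any} frequency vector can be turned into a chaotic one by a change of relative size $5/N$ (Theorem \ref{near}).

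Second, we show that the chaos can be high-dimensional: for suitable frequencies, an ergodic measure has at least $c_*N$ positive Lyapunov exponents, with $c_*>0$ independent of $N$ (Theorem \ref{ext}). We do not settle the case $N=4$, and we do not claim that our chaotic sets are attractors (see Remark \ref{limits}).

Related rigorous results leave more freedom in the equations. Newhouse, Ruelle and Takens \cite{NRT} showed that \emph{some} small perturbations of a linear flow on a torus are chaotic, whereas in \eqref{kur} the perturbation is prescribed. Bick and Ashwin \cite{BA} proved persistence results for populations of phase oscillators with more general coupling functions, the chaos in their examples being detected numerically. The appearance of three-oscillator resonances in normal forms of pairwise coupled networks, which we exploit, is known; see \cite{NOEKP}.
\medbreak
The main idea of the proof is taken from the work of Boscaggin, Dambrosio and Papini \cite{BDP} on the equation $\e^2u''+u(1-u)(u-a(s))=0$. They obtain symbolic dynamics from the Stretching Along Paths (SAP) method \cite{PZ} by alternating two mechanisms. A long stay between a homoclinic loop and a closed orbit winds a path many times, because the period is unbounded. A saddle connection, which breaks to one side or to the other according to the sign of $a-1/2$, then allows the path to be carried across the next rectangle. (See \cite{CY} for recent work on switched planar systems.)
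\medbreak
We find both mechanisms inside \eqref{kur}. At second order in the coupling, four almost equally spaced oscillators generate a planar Hamiltonian system with a saddle connection. At third order, a fifth oscillator breaks this connection alternately to the two sides. The estimates for one passage along the connection are those of the classical Melnikov and separatrix map theory \cite{Mel,Chir}; a topological version is in \cite{BW}. The advantage of path stretching is that it needs only $C^0$ bounds. All the other angles, some of which rotate very fast, can thus be treated as an unknown small error. For several groups of oscillators we add the cutting surfaces of Pireddu and Zanolin \cite{PiZ}.
\medbreak
Section \ref{s2} describes the planar autonomous system. Section \ref{s3} contains the stretching properties of its perturbations and an entropy estimate. The theorems on \eqref{kur} are stated and proved in Section \ref{s4}. The facts on the SAP method that we need are proved in the Appendix.

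\section{The autonomous case}\label{s2}

The planar system that will emerge from \eqref{kur} is
\begin{equation}\label{aut}
x'=\cos y,\qquad y'=\tfrac12-\cos x .
\end{equation}
We write it as $z'=f(z)$, with $z=(x,y)$, and consider it on the cylinder $\cS=(0,2\pi)\times\TT$, viewed as an open subset of $\TT^2$. Set
$$
E(x,y)=V(x)-1-\sin y,\qquad V(x)=\frac12\Big(x-\frac\pi3\Big)+\frac{\sqrt3}2-\sin x .
$$
Then $f=(-\partial_yE,\partial_xE)$, so that $E$ is a first integral.

The function $V$ vanishes at $\pi/3$, has positive derivative on $(\pi/3,5\pi/3)$, and $V(5\pi/3)>2$. In the region $\pi/3\le x<5\pi/3$, the level set $\{E=c\}$ is therefore as follows:
\begin{itemize}
\item[-] for $c=0$, it consists of the saddle $O=(\pi/3,-\pi/2)$ and of a homoclinic orbit $\Gamma$ going once around the cylinder;
\item[-] for small $c>0$, it is a periodic orbit going once around the cylinder, whose period tends to infinity as $c\to0^+$.
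\end{itemize}
We write $\Gamma(s)=(x_*(s),y_*(s))$, with $y_*$ real-valued and $y_*(0)=\pi/2$. The derivative $\Gamma'$ decays exponentially, and
\begin{equation}\label{gamma}
y_*'>0,\qquad \int_\RR y_*'\,ds=2\pi,\qquad \int_\RR x_*'\,ds=0,\qquad x_*'\not\equiv0 .
\end{equation}

Near $O$ we use the smooth coordinates $u=p+q$, $v=p-q$, where
$$
p(x)=\operatorname{sgn}(x-\pi/3)\sqrt{V(x)},\qquad q(y)=\sqrt2\,\sin(y/2+\pi/4).
$$
Since $E=p^2-q^2$, in these coordinates we have
\begin{equation}\label{morse}
E=uv,\qquad u'=\mu u,\qquad v'=-\mu v,
\end{equation}
where $\mu=2\,\partial_xp\,\partial_yq$ is smooth and $\mu(O)=\lambda:=(3/4)^{1/4}$. For $\rho>0$ define
$$
B=\{|u|\le\rho,\ |v|\le\rho\},\qquad \Sin=B\cap\{v=\rho\},\qquad \Sout=B\cap\{u=\rho\}.
$$
We always take $\rho$ so small that $\mu\ge\lambda/2$ and $y\in(-\pi,0)$ on $B$. The orbit $\Gamma$ leaves $B$ through the midpoint of $\Sout$ at a time $-s_-<0$. It enters $B$ again through the midpoint of $\Sin$ at a time $s_+>0$.

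\begin{remark}\label{balance}
If a constant $a$ is added to the first equation in \eqref{aut}, the first integral becomes $E-ay$. Its values at the two ends of the lift of $\Gamma$ differ by $2\pi a$. The connection thus breaks to one side or to the other according to the sign of $a$, as the heteroclinic of the Nagumo equation does when its coefficient crosses $1/2$. This will let us cancel, without computing them, some terms of the normal form.
\end{remark}

\section{Topological lemmas}\label{s3}

Throughout this section we fix $\sigma\in(0,1]$, $C_0>0$ and a smooth map $h:\cS\times\TT\to\RR^2$, bounded together with its first derivatives. We assume that, for some $A>0$,
\begin{equation}\label{mel}
\int_\RR\nabla E(\Gamma(s))\cdot h(\Gamma(s),\vartheta+\sigma s)\,ds=A\sin\vartheta\qquad\text{for all }\vartheta .
\end{equation}

\begin{definition}\label{pair}
Consider a smooth flow, with time variable $s$, on a compact manifold $X$. Two smooth maps $z:X\to\TT^2$ and $\tau:z^{-1}(\cS)\to\TT$ form an \emph{$\e$-pair} if along every orbit, as long as $z\in\cS$,
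\begin{equation}\label{incl}
|z'-f(z)-\e h(z,\tau)|\le C_0\e^2,\qquad |\tau'-\sigma|\le C_0\e .
\end{equation}
\end{definition}

Nothing is assumed on the other coordinates of $X$. We regard $E$, $u$, $v$ as functions on $X$ through $z$.

\subsection{Stretching properties}

Given an integer $M\ge2$, define $\delta\in(0,A/4)$ by
\begin{equation}\label{delta}
\frac\sigma\lambda\log\frac A{4\delta}=2\pi(M+2).
\end{equation}
We shall choose first $\rho$ small and then $\e$ small. The letter $C$ denotes constants that depend only on $\sigma$, $C_0$ and $h$. The symbols $O(\cdot)$ and $o(1)$ refer to $\e\to0$ and may depend also on $M$ and $\rho$. All estimates are uniform with respect to the flow, the $\e$-pair and the initial point.

\begin{lemma}\label{local}
If $\rho$ and then $\e$ are small enough, the following holds. An orbit starting with $z\in\Sin$ and $E=\e e$, where $e\in[\delta,A/4]$, has $z\in B$ until it meets $\Sout$, transversally, at a time $T_1$. Moreover,
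$$
\Big|T_1-\frac1\lambda\log\frac{\rho^2}{\e e}\Big|\le1,\qquad |E(T_1)-\e e|\le\frac{A\e}8 .
$$
\end{lemma}

\begin{proof}
By \eqref{morse} and \eqref{incl}, in $B$ we have
$$
u'=\mu u+r_u,\quad v'=-\mu v+r_v,\quad |r_u|,|r_v|\le C\e,\quad |\mu-\lambda|\le C(|u|+|v|).
$$
For small $\e$ the orbit cannot leave $B$ through $|v|=\rho$, and
$$
|v(s)|\le\rho e^{-\lambda s/2}+2C\e/\lambda .
$$
Take $\rho\le\lambda\delta/(4C)$. Then $u(0)=\e e/\rho\ge4C\e/\lambda$, so that $u'\ge\lambda u/4$ as long as $z\in B$. Hence the orbit meets $\Sout$ transversally at a time $T_1=O(\log(1/\e))$. For small $\e$ we get
$$
\int_0^{T_1}u\,ds\le\frac{4\rho}\lambda,\qquad
\int_0^{T_1}|v|\,ds\le\frac{3\rho}\lambda,\qquad
\int_0^{T_1}\frac{ds}u\le\frac4{\lambda u(0)}\le\frac{4\rho}{\lambda\delta\e}.
$$
Integrating $(\log u)'=\mu+r_u/u$ and $E'=vr_u+ur_v$, we obtain
$$
\Big|\log\frac{\rho^2}{\e e}-\lambda T_1\Big|\le\frac{7C\rho}\lambda+\frac{4C\rho}{\lambda\delta},\qquad
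|E(T_1)-\e e|\le\frac{7C\rho}\lambda\,\e .
$$
The claim follows for small $\rho$.
\end{proof}

\begin{lemma}\label{global}
If $\rho$ and then $\e$ are small enough, the following holds. An orbit starting with $z\in\Sout$ and $|E|\le A\e$ first meets $\Sin$, transversally, at a time $T_2=s_-+s_++O(\e)$. On $[0,T_2]$ we have $z(s)=\Gamma(s-s_-)+O(\e)$ and $y'\ge c_0$, where $c_0\in(0,1]$ depends only on $\rho$. Finally,
$$
\big|E(T_2)-E(0)-\e A\sin\big(\tau(T_2)-\sigma s_+\big)\big|\le\frac{A\e}8 .
$$
\end{lemma}

\begin{proof}
Initially $|v|\le A\e/\rho$. By Gronwall's lemma, $z(s)=\Gamma(s-s_-)+O(\e)$ on $[0,s_-+s_++1]$. The arc $\Gamma([-s_-,s_+))$ does not meet $\Sin$, and $\Gamma$ crosses $\Sin$ transversally at the interior point $\Gamma(s_+)$. This gives the statement on $T_2$, while the bound on $y'$ follows from \eqref{gamma} and \eqref{incl}.

Put $\vartheta=\tau(T_2)-\sigma s_+$. Then $\tau(s)=\vartheta+\sigma(s-s_-)+O(\e)$ on $[0,T_2]$. Since $E'=\e\nabla E\cdot h+O(\e^2)$, we have
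$$
E(T_2)-E(0)=\e\int_{-s_-}^{s_+}\nabla E(\Gamma(s))\cdot h(\Gamma(s),\vartheta+\sigma s)\,ds+O(\e^2).
$$
Outside $[-s_-,s_+]$ the orbit $\Gamma$ lies in $B$, where $|\nabla E|\le C(|u|+|v|)$. By \eqref{morse}, the last integral differs from the one in \eqref{mel} by at most $C\rho$. It remains to take $\rho$ and then $\e$ small.
\end{proof}

We now fix $\rho$ such that both lemmas hold. On $z^{-1}(\Sin)$ we put $e=E/\e$ and $\vartheta=\tau-\sigma s_+$, and we define the compact set
$$
\cR=\big\{P\in X:\ z\in\Sin,\ \ \delta\le e\le A/4,\ \ |\vartheta|\le\pi/4\big\}.
$$
Its two \emph{sides} are the subsets where $e=\delta$ and $e=A/4$. By the two lemmas, the orbit of $P\in\cR$ comes back to $z^{-1}(\Sin)$ at time $T(P)=T_1+T_2$, at a point $\Pi(P)$. By transversality, $T$ and $\Pi$ are continuous on $\cR$. Since $1/\lambda<2$, for small $\e$ we have
\begin{equation}\label{Tmax}
T(P)\le2\log(1/\e).
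\end{equation}
The terminology of the next statement is explained in the Appendix.

\begin{proposition}\label{stretch}
For $\e$ small enough, $\Pi$ stretches $\cR$ to itself with crossing number $M$. There is an integer $n^*$, independent of the flow, such that the corresponding compact sets $\cH_1,\dots,\cH_M$ satisfy
\begin{equation}\label{times}
|\sigma T(P)-2\pi(n^*+n)|\le\frac\pi2+o(1)<2\qquad\text{for }P\in\cH_n .
\end{equation}
\end{proposition}

\begin{proof}
For $P\in\cR$, regard $\vartheta(P)$ as a real number in $[-\pi/4,\pi/4]$ and set
\begin{equation}\label{Theta}
\Theta(P)=\vartheta(P)+\int_0^{T(P)}\tau'\,ds=\vartheta(P)+\sigma T(P)+o(1),
\end{equation}
where we used \eqref{incl} and \eqref{Tmax}. The function $\Theta:\cR\to\RR$ is continuous, and $\Theta(P)=\vartheta(\Pi(P))$ modulo $2\pi$. With
$$
\Theta_0=\sigma\Big(\frac1\lambda\log\frac{4\rho^2}{A\e}+s_-+s_+\Big),
$$
Lemmas \ref{local} and \ref{global} give
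\begin{align}
\Big|\Theta(P)-\Theta_0-\frac\sigma\lambda\log\frac A{4e(P)}\Big|&\le\frac\pi4+\sigma+o(1)\le2,\label{twist}\\
\big|e(\Pi(P))-e(P)-A\sin\Theta(P)\big|&\le\frac A4 .\label{kick}
\end{align}
Let $n^*=\lceil\Theta_0/2\pi\rceil$. For $n=1,\dots,M$, let $I_n$ be the closed interval with center $2\pi(n^*+n)$ and radius $\pi/4$, and let
$$
\cH_n=\{P\in\cR:\ \Theta(P)\in I_n,\ \Pi(P)\in\cR\}.
$$
These sets are compact and pairwise disjoint, and \eqref{times} follows from \eqref{Theta}.

Let $\gamma$ be a path in $\cR$ joining its two sides. By \eqref{delta} and \eqref{twist}, we have $\Theta\le\Theta_0+2$ at one end of $\gamma$ and $\Theta\ge\Theta_0+2\pi(M+2)-2$ at the other. Every $I_n$ lies between these two numbers. So, for each $n$, there is a sub-path along which $\Theta$ stays in $I_n$ and goes from one endpoint of $I_n$ to the other.

At the two ends of this sub-path $\sin\Theta=\mp1/\sqrt2$, and \eqref{kick} yields, respectively,
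$$
e\circ\Pi\le\frac A2-\frac A{\sqrt2}<\delta,\qquad
e\circ\Pi\ge\frac A{\sqrt2}-\frac A4>\frac A4 .
$$
Hence there is a further sub-path along which $e\circ\Pi$ stays in $[\delta,A/4]$ and goes from one endpoint to the other. It lies in $\cH_n$, and its image under $\Pi$ joins the two sides of $\cR$.
\end{proof}

\subsection{Phase slips and entropy}

We say that $P\in\cR$ \emph{follows} the word $(n_0,\dots,n_{\ell-1})$ if $\Pi^i(P)\in\cH_{n_i}$ for $0\le i<\ell$. Let $0=s_0<s_1<\dots<s_\ell$ be the corresponding return times. Lift $y$ along the orbit to a real function with $y(0)\in(\pi,2\pi)$.

In the time interval $[s_{i-1},s_i]$, the function $y$ first stays in $(2\pi i-\pi,2\pi i)$, by Lemma \ref{local}. It then increases, with $y'\ge c_0$, up to a value in $(2\pi i+\pi,2\pi i+2\pi)$, by Lemma \ref{global}. Thus it takes the value $2\pi i+\pi/2$ at a single time $r_i$, and
\begin{equation}\label{slip}
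r_i=s_i-s_++O(\e),\qquad
\Big(y(s)-2\pi i-\frac\pi2\Big)\operatorname{sgn}(s-r_i)\ge c_0\min\{1,|s-r_i|\}
\end{equation}
for all $s\in[0,s_\ell]$. Indeed, outside the $i$-th passage along $\Gamma$ the left-hand side of the inequality is at least $\pi/2$.

\begin{proposition}\label{entropy}
Suppose that a flow on $X$ has $\e$-pairs $(z^j,\tau^j)$, $j=1,\dots,J$, with associated sets $\cR^j$. Suppose also that there is a continuous map $Q:[0,1]^J\to\bigcap_j\cR^j$ which, for each $j$, sends the faces $\{\xi_j=0\}$ and $\{\xi_j=1\}$ into different sides of $\cR^j$. If $\e$ is small enough, independently of $J$, then the topological entropy of the flow is at least
$$
\frac{J\log M}{2\log(1/\e)} .
$$
\end{proposition}

\begin{proof}
Choose $J$ words of length $\ell$. Let $Z_j$ be the set of $\xi\in[0,1]^J$ such that $Q(\xi)$ follows the $j$-th word with respect to the $j$-th pair. By Proposition \ref{stretch} and Theorem \ref{sap}, $Z_j$ is compact and meets every path joining $\{\xi_j=0\}$ to $\{\xi_j=1\}$. By Lemma \ref{cut}, the sets $Z_j$ have a common point. We thus get a point of $X$ for each of the $M^{J\ell}$ choices of words.

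Take $\varrho>0$, independent of $\ell$, such that at points of $X$ with distance less than $\varrho$ the values of each $y^j$ differ by less than $c_0/2$. Suppose that the orbits of two of our points stay at distance less than $\varrho$ on $[0,2\ell\log(1/\e)]$. By \eqref{Tmax}, this interval contains all their return times.

Fix $j$. The two lifts of $y^j$ differ by less than $c_0/2$ on the whole interval. Evaluating \eqref{slip} at the earlier of the two times $r_i$, $\tilde r_i$, we find $|r_i-\tilde r_i|<1/2$. Hence $|s_i-\tilde s_i|\le1$ for all $i$, and corresponding values of $\sigma T$ differ by at most $2$. Since $2<2\pi-4$, by \eqref{times} the two words are the same.

The $M^{J\ell}$ points are therefore $\varrho$-separated in time $2\ell\log(1/\e)$. Letting $\ell\to\infty$ gives the claim.
\end{proof}

\section{Main results}\label{s4}

We put $\e=K/N$ and write \eqref{kur} as
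\begin{equation}\label{kure}
\dot\theta=\omega+\e F(\theta),\qquad F_j(\theta)=\sum_{k=1}^N\sin(\theta_k-\theta_j).
\end{equation}
On $\RR^N$ we use the maximum norm, and $\one=(1,\dots,1)$. Let $N\ge5$. We call $\Omega\in\RR^N$ \emph{admissible} if
$$
(\Omega_1,\dots,\Omega_5)=(0,1,2,3,9)
$$
and every $\bm\in\ZZ^N$ such that
\begin{equation}\label{res}
\sum_jm_j=0,\qquad \sum_j|m_j|\le6,\qquad \bm\cdot\Omega=0
\end{equation}
has $m_j=0$ for all $j>5$. The second condition is void for $N=5$. For $N>5$, it only requires $(\Omega_6,\dots,\Omega_N)$ to avoid finitely many hyperplanes.
\smallbreak
Our first theorem provides the chaotic solutions.

\begin{theorem}\label{main}
Let $N\ge5$ and let $\Omega$ be admissible. There exist $\sigma>0$ and $\nu,\tilde\nu\in\RR^N$ with the following property. For every integer $M\ge2$ there is $\e^*>0$ such that, if $0<\e<\e^*$ and
$$
|\omega-c\one-\Omega-\e^2\nu-\e^3\tilde\nu|<\e^4\qquad\text{for some }c\in\RR,
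$$
then:
\begin{enumerate}
\item there is an integer $n^*$ such that, for every sequence $(n_i)\in\{1,\dots,M\}^\ZZ$, there are a solution $\theta:\RR\to\RR^N$ of \eqref{kure} and times $(t_i)_{i\in\ZZ}$ with
$$
\big|\sigma\e^2(t_{i+1}-t_i)-2\pi(n^*+n_i)\big|<2,
$$
for which
$$
\theta_2(t)-2\theta_3(t)+\theta_4(t)-2\pi i-\frac\pi2
$$
has the sign of $t-t_i$ whenever $|t-t_i|\ge\e^{-3/2}$;
\item the flow of \eqref{kure} on $\TT^N$ has topological entropy at least
$$
\frac{\e^2\log M}{2\log(1/\e)} .
$$
\end{enumerate}
\end{theorem}

By a change of time unit, for every $N\ge5$ and \emph{every} $K>0$ there is thus a nonempty open set of frequencies for which \eqref{kur} has positive entropy. The next two theorems concern the location of such frequencies and the number of unstable directions.

\begin{theorem}\label{near}
Let $N\ge5$, and let $\omega^0\in\RR^N$ with $D=\max_j\omega^0_j-\min_j\omega^0_j>0$. For every sufficiently small $K>0$, the ball $\{|\omega-\omega^0|<5D/N\}$ contains a nonempty open set of vectors $\omega$ for which \eqref{kur} has positive topological entropy.
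\end{theorem}

\begin{theorem}\label{ext}
There is $c_*>0$ such that, for every $N\ge5$ and every $K>0$, the following holds for all $\omega$ in a nonempty open set. The flow of \eqref{kur} has an ergodic invariant probability measure with positive entropy and with at least $c_*N$ positive Lyapunov exponents, counted with multiplicity.
\end{theorem}

\subsection{Reduction to the planar system}

For $\phi\in\TT^N$ we introduce the angles
$$
x=\phi_1-2\phi_2+\phi_3,\qquad y=\phi_2-2\phi_3+\phi_4,\qquad \chi=2\phi_1-3\phi_4+\phi_5 .
$$
Where $x\neq0$, we regard $x$ as a number in $(0,2\pi)$ and put
\begin{equation}\label{tau}
\tau=\chi+\tfrac32x-y+\tau_0\in\TT,
\end{equation}
with a constant $\tau_0$ to be chosen.

\begin{proposition}\label{nf}
Let $\Omega$ be admissible. There exist $\sigma$, $C_0$, $h$ as in Section \ref{s3}, a constant $\tau_0$, vectors $\nu,\tilde\nu$ and, for small $\e$, a diffeomorphism $\Psi=\mathrm{id}+O(\e)$ of $\TT^N$ with the following property. Set $\omega^\e=\Omega+\e^2\nu+\e^3\tilde\nu$, and let $\theta(t)$ be a $C^1$ curve such that
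\begin{equation}\label{noisy}
|\dot\theta-c\one-\omega^\e-\e F(\theta)|\le\e^4\qquad\text{for some }c\in\RR .
\end{equation}
Then the functions $z=(x,y)$ and $\tau$ of $\phi=\Psi^{-1}(\theta)$ satisfy \eqref{incl} in the time variable $s=\e^2t$, as long as $z\in\cS$.
\end{proposition}

\begin{proof}
\emph{Step 1: the normal form.} For a trigonometric polynomial $P(\phi)$, let $\langle P\rangle$ be the sum of its terms $e^{i\bm\cdot\phi}$ with $\bm\cdot\Omega=0$. Let $\mathcal L=\Omega\cdot\nabla$. We denote by $\mathcal L^{-1}P$ the trigonometric polynomial $w$ with $\mathcal Lw=P-\langle P\rangle$ and $\langle w\rangle=0$. The $\Omega_j$ are distinct by admissibility, so that $\langle F\rangle=0$. Define
$$
w^1=\mathcal L^{-1}F,\qquad\text{that is,}\qquad w^1_j=-\sum_{k\ne j}\frac{\cos(\phi_k-\phi_j)}{\Omega_k-\Omega_j},
$$
and then
\begin{align*}
P^2&=DF\,w^1, & G^2&=\nu+\langle P^2\rangle, & w^2&=\mathcal L^{-1}P^2,\\
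P^3&=DF\,w^2+\tfrac12D^2F(w^1,w^1), & G^3&=\tilde\nu+\langle P^3\rangle, & w^3&=\mathcal L^{-1}(P^3-Dw^1\,G^2).
\end{align*}
Note that $\langle Dw^1\,G^2\rangle=0$, because all harmonics of $G^2$ are resonant and no harmonic of $w^1$ is.

Let $\Psi=\mathrm{id}+\e w^1+\e^2w^2+\e^3w^3$. Comparing powers of $\e$, we find
$$
D\Psi\,(\Omega+\e^2G^2+\e^3G^3)=\omega^\e+\e F\circ\Psi+O(\e^4).
$$
All harmonics have $\sum_jm_j=0$, so that $D\Psi\,\one=\one$. Thus \eqref{noisy} implies
\begin{equation}\label{phidot}
\dot\phi=c\one+\Omega+\e^2G^2(\phi)+\e^3G^3(\phi)+O(\e^4),
\end{equation}
uniformly with respect to $c$ and to the curve.

\emph{Step 2: second order.} From $P^2_j=\sum_k\cos(\phi_k-\phi_j)(w^1_k-w^1_j)$ we get
\begin{align*}
P^2_j={}&-\frac12\sum_{k\ne j}\sum_{l\ne k}\frac{\cos(\phi_l-\phi_j)+\cos(\phi_j-2\phi_k+\phi_l)}{\Omega_l-\Omega_k}\\
&+\frac12\sum_{k\ne j}\sum_{l\ne j}\frac{\cos(\phi_k-\phi_l)+\cos(\phi_k-2\phi_j+\phi_l)}{\Omega_l-\Omega_j}.
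\end{align*}
The constant terms add up to $\sum_{k\ne j}(\Omega_k-\Omega_j)^{-1}$. The other resonant terms come from three frequencies in arithmetic progression. In the second line they cancel in pairs, upon exchanging $k$ and $l$. By admissibility, the only progressions are $(0,1,2)$ and $(1,2,3)$.

Let $e_j$ be the unit vectors, let $\sigma\in(0,1]$ be a number to be fixed later, and choose
$$
\nu=-\sum_j\Big(\sum_{k\ne j}\frac1{\Omega_k-\Omega_j}\Big)e_j+\frac12e_4+(\sigma+2)e_5 .
$$
Then
$$
G^2=\tfrac12e_4+(\sigma+2)e_5+\tfrac12(e_3-e_1)\cos x+\tfrac12(e_4-e_2)\cos y .
$$
The vectors $\one$ and $\Omega$ do not contribute to the derivatives of $x$, $y$, $\chi$. Hence, up to errors $O(\e)$, \eqref{phidot} gives in the time $s$
$$
x'=\cos y,\qquad y'=\tfrac12-\cos x,\qquad \chi'=\sigma+\tfrac12-\cos x-\tfrac32\cos y .
$$
By \eqref{tau}, it follows that $z'=f(z)+O(\e)$ and $\tau'=\sigma+O(\e)$.

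\emph{Step 3: third order.} Call \emph{root} a vector $e_k-e_l$ with $k\ne l$. Every harmonic of $P^3_j$ is a sum of three roots, one of which involves the index $j$. So the harmonics $\bm$ of $\langle P^3\rangle$ satisfy \eqref{res}, and they are supported in $\{1,\dots,5\}$.

If $m_5=0$, then $\bm\cdot\phi=m_1x+m_4y$. If $m_5>0$, then
$$
9m_5\le\sum_{m_j>0}m_j\Omega_j=\sum_{m_j<0}|m_j|\Omega_j\le3\cdot3 ,
$$
which forces $\bm=2e_1-3e_4+e_5$. The case $m_5<0$ is symmetric. Therefore
$$
\langle P^3\rangle=g(x,y)+\operatorname{Im}\big(\kappa e^{i\chi}\big),
$$
with a trigonometric polynomial $g$ and a vector $\kappa\in\mathbb C^N$, both independent of $\nu$ and $\tilde\nu$.

The only way to write $2e_1-3e_4+e_5$ as a sum of three roots is $(e_5-e_4)+2(e_1-e_4)$. Hence $\kappa_j=0$ for $j\notin\{1,4,5\}$. Moreover $\sum_jF_j\equiv0$ implies $\sum_jP^3_j\equiv0$, so that $\kappa_1+\kappa_4+\kappa_5=0$.

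To compute $\kappa_5$, put $\alpha=\phi_4-\phi_1$ and $\eta=\phi_5-\phi_4$, so that $\chi=\eta-2\alpha$. In
$$
P^3_5=\sum_k\Big[\cos(\phi_k-\phi_5)(w^2_k-w^2_5)-\frac12\sin(\phi_k-\phi_5)(w^1_k-w^1_5)^2\Big]
$$
only $k=4$ contributes to the harmonic $\chi$, and it does so only through the terms of $w^1$ and $w^2$ built from the roots $\pm(e_4-e_1)$. There are no such terms in $w^1_5$ and $w^2_5$. In $w^1_1$ and $w^1_4$ they are $-\frac13\cos\alpha$ and $\frac13\cos\alpha$. Consequently $P^2_4$ contains $-\frac23\cos^2\alpha$, and $w^2_4$ contains $-\frac1{18}\sin2\alpha$. The relevant part of $P^3_5$ is thus
$$
-\frac1{18}\cos\eta\,\sin2\alpha+\frac1{18}\sin\eta\,\cos^2\alpha ,
$$
whose resonant part is $\big(\frac1{36}+\frac1{72}\big)\sin\chi$. We conclude that
\begin{equation}\label{kappa}
\kappa_1+\kappa_4=-\kappa_5=-\frac1{24}\ne0 .
\end{equation}

\emph{Step 4: choice of the parameters.} Take $\tilde\nu=\beta e_1$. By \eqref{phidot} and the last two steps, \eqref{incl} holds, for a suitable $C_0$, with
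$$
h(z,\tau)=h_0(z)+(\beta,0)+\operatorname{Im}\Big((\kappa_1,\kappa_4)\,e^{i(\tau-\tau_0-3x/2+y)}\Big),
$$
where $h_0=(g_1-2g_2+g_3,\ g_2-2g_3+g_4)$. Along $\Gamma$ we have $\nabla E=(y_*',-x_*')$. By \eqref{gamma}, the integral in \eqref{mel} equals
$$
\beta_0+2\pi\beta+\operatorname{Im}\big(e^{i(\vartheta-\tau_0)}\hat b(\sigma)\big),
$$
where $\beta_0=\int_\RR\nabla E(\Gamma)\cdot h_0(\Gamma)\,ds$ and
$$
\hat b(\sigma)=\int_\RR e^{i\sigma s}b(s)\,ds,\qquad b=e^{i(y_*-3x_*/2)}\,(\kappa_1y_*'-\kappa_4x_*').
$$
By \eqref{gamma}, the functions $y_*'$ and $x_*'$ are linearly independent, so \eqref{kappa} gives $b\not\equiv0$. Since $b$ decays exponentially, its Fourier transform $\hat b$ is analytic on $\RR$ and not identically zero. Fix $\sigma\in(0,1]$ with $\hat b(\sigma)\ne0$, and put $\tau_0=\arg\hat b(\sigma)$ and $\beta=-\beta_0/2\pi$. Then \eqref{mel} holds with $A=|\hat b(\sigma)|>0$.
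\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Every solution of \eqref{kure} satisfies \eqref{noisy}. By Proposition \ref{nf}, $(z,\tau)$ is an $\e$-pair for the flow on $\TT^N$ in the time $s=\e^2t$. The angles $x,y,\chi$ can be prescribed freely, by taking
$$
\phi=(x,\,0,\,0,\,y,\,\chi-2x+3y,\,0,\dots,0).
$$
Hence $\cR$ contains a path joining its two sides: keep $v=\rho$ and $\vartheta=0$, and let $u$ go from $\e\delta/\rho$ to $\e A/(4\rho)$. Statement 2 now follows from Proposition \ref{entropy} with $J=1$, going back to the time $t$.

Given $(n_i)$, Proposition \ref{stretch} and Theorem \ref{sap} provide points $P_i\in\cH_{n_i}$ with $\Pi(P_i)=P_{i+1}$ for all $i\in\ZZ$. They lie on one orbit, along which \eqref{slip} holds for all $i\in\ZZ$ and $s\in\RR$. Put $t_i=r_i/\e^2$. Then
$$
\e^2(t_{i+1}-t_i)=T(P_i)+O(\e),
$$
and the estimate on the times follows from \eqref{times}.

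For a suitable lift of the solution we have $\theta_2-2\theta_3+\theta_4=y+O(\e)$. If $|t-t_i|\ge\e^{-3/2}$, then by \eqref{slip} the number $y-2\pi i-\pi/2$ has the sign of $t-t_i$ and modulus at least $c_0\e^{1/2}$. This proves Statement 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Arrange the entries of $\omega^0$ in increasing order, and consider the groups in positions $4i+1,\dots,4i+5$, for $i=0,1,\dots$. There are $\lfloor(N-1)/4\rfloor\ge N/8$ such groups, and their diameters add up to at most $D$. So five entries lie within $4D/N$ of some number $c$. We relabel them as the first five.

Taking $d>0$ small and using the density of the admissible choices of $\Omega_6,\dots,\Omega_N$, we find an admissible $\Omega$ with
$$
|c\one+d\,\Omega-\omega^0|<5D/N .
$$
Up to a change of time unit, \eqref{kur} is system \eqref{kure} with frequencies $\omega/d$ and $\e=K/(Nd)$. For small $K$, Theorem \ref{main} applies to all $\omega$ with $|\omega-c\one-d\,\omega^\e|<d\e^4$, and these vectors lie in the given ball.
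\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Apply Proposition \ref{nf} to $\Omega=(0,1,2,3,9)\in\RR^5$. Fix $M=2$ and fix $\e$ so small that this proposition and the results of Section \ref{s3} hold. These choices, and the vector $\omega^\e\in\RR^5$, do not depend on $N$. By a change of time unit we may assume that $K=N\e$.

Divide the indices into $J=\lfloor N/5\rfloor\ge N/9$ groups of five and at most four groups of one. Number the groups, and let $a_j\in\ZZ$ be the number of the group containing $j$. Let $\bar\omega\in\RR^N$ be equal to $\omega^\e$ on each group of five, and to $0$ on the remaining indices. For a large $L$, we consider the open set of frequencies
$$
|\omega-La-\bar\omega|<1/L .
$$
Write $F=F^{\rm in}+F^{\rm out}$, where $F^{\rm in}$ contains the interactions inside the groups, and put
$$
\theta=\zeta+\frac\e LW(\zeta),\qquad W_j(\zeta)=-\sum_{k:\ a_k\ne a_j}\frac{\cos(\zeta_k-\zeta_j)}{a_k-a_j}.
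$$
For large $L$ this is a diffeomorphism. Since $DW\,a=F^{\rm out}$, system \eqref{kure} becomes
$$
\dot\zeta=La+\Big(I+\frac\e LDW\Big)^{-1}\Big[\omega-La+\e F^{\rm in}(\theta)+\e F^{\rm out}(\theta)-\e F^{\rm out}(\zeta)\Big].
$$
Therefore
\begin{equation}\label{product}
\dot\zeta=La+\bar\omega+\e F^{\rm in}(\zeta)+R(\zeta),\qquad \|R\|_{C^1}\to0\ \text{ as }L\to\infty .
\end{equation}

For $L$ large, depending on $N$, each group of five components of $\zeta$ satisfies \eqref{noisy}. We thus obtain $J$ $\e$-pairs, each depending only on the variables of its own group. In each group take the path used in the proof of Theorem \ref{main}, and keep the remaining variables fixed. The product of these paths is a map $Q$ as in Proposition \ref{entropy}. In the time $t$, the topological entropy is then at least
$$
Jh_*,\qquad\text{where}\quad h_*=\frac{\e^2\log2}{2\log(1/\e)} .
$$
By the variational principle \cite{Wal}, the topological entropy is the supremum of the entropies of the ergodic measures. So there is an ergodic measure with entropy at least $Jh_*/2$.

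The matrix $DF^{\rm in}$ is symmetric, and its absolute row sums are at most $8$. By \eqref{product}, for large $L$ all Lyapunov exponents are at most $9\e$. By Ruelle's inequality \cite{Rue}, the entropy of the measure does not exceed the sum of its positive exponents. Their number is therefore at least $Jh_*/(18\e)\ge c_*N$, with $c_*=h_*/(162\,\e)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses the equation only through \eqref{noisy}. Its conclusions therefore hold for every smooth vector field on $\TT^N$ within $C^0$ distance $\e^4$ of $\omega^\e+\e F$. This covers small phase lags, small higher harmonics and slightly unequal coupling strengths.
\end{remark}

\begin{remark}\label{limits}
We point out what our results leave open.
\begin{itemize}
\item For $N=4$, averaging over one fast angle leaves at most two slow phase differences, so the normal form is planar at every order. Our method does not apply, and this is now the only value of $N$ for which we do not know whether positive entropy occurs.
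\item The chaotic sets constructed here may have zero Lebesgue measure. We prove nothing about the attractors observed in \cite{MPT}, nor about exactly equally spaced frequencies.
\item In Theorem \ref{ext} the groups have widely separated frequencies, and $c_*$ is small. We obtain linear growth in $N$, but not the proportion $1/2$ reported in \cite{PMT}.
\end{itemize}
\end{remark}

\section{Appendix: SAP method}

The following notions and arguments come from \cite{PZ,PiZ}; see also \cite{KY}. Our sets $\cR$ are not planar rectangles, so we include the short proofs.
\medbreak
Let $\cR$ be a compact subset of a metric space $X$, with two disjoint compact subsets called its \emph{sides}. A path, that is, a continuous map defined on a compact interval, \emph{crosses} $\cR$ if it lies in $\cR$ and its endpoints belong to different sides. A sub-path is the restriction of a path to a compact subinterval.

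\begin{definition}
A continuous map $\Pi:\cR\to X$ \emph{stretches $\cR$ to itself with crossing number $M$} if there are pairwise disjoint compact sets $\cH_1,\dots,\cH_M\subset\cR\cap\Pi^{-1}(\cR)$ with this property: for each $n$, every path crossing $\cR$ has a sub-path in $\cH_n$ whose image under $\Pi$ crosses $\cR$.
\end{definition}

\begin{theorem}\label{sap}
Suppose that $\Pi$ stretches $\cR$ to itself with crossing number $M$.
\begin{enumerate}
\item For every word $(n_0,\dots,n_{\ell-1})$, the set of points $P$ with $\Pi^i(P)\in\cH_{n_i}$ for $0\le i<\ell$ is compact and meets every path crossing $\cR$.
\item If some path crosses $\cR$, then for every $(n_i)\in\{1,\dots,M\}^\ZZ$ there are points $P_i\in\cH_{n_i}$ with $\Pi(P_i)=P_{i+1}$ for all $i\in\ZZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compactness follows from the continuity of $\Pi$. A crossing path has a sub-path in $\cH_{n_0}$ whose image is again a crossing path, so the first statement follows by induction on $\ell$. Applying it to the words $(n_{-k},\dots,n_k)$, we get orbit segments $P^k_i\in\cH_{n_i}$, $|i|\le k$. By a diagonal argument, $P^k_i$ converges for each $i$ along a subsequence. The limits are the required points.
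\end{proof}

\begin{lemma}\label{cut}
Let $Z_1,\dots,Z_J$ be compact subsets of $[0,1]^J$. If each $Z_j$ meets every path in the cube joining $\{\xi_j=0\}$ to $\{\xi_j=1\}$, then $Z_1\cap\dots\cap Z_J\ne\emptyset$.
\end{lemma}

\begin{proof}
The components of $[0,1]^J\setminus Z_j$ are relatively open and path-connected, so none of them meets both faces. Let $d_j=-\operatorname{dist}(\cdot,Z_j)$ on the components that meet $\{\xi_j=0\}$, and $d_j=\operatorname{dist}(\cdot,Z_j)$ elsewhere. Then $d_j$ is continuous, $d_j\le0$ on $\{\xi_j=0\}$ and $d_j\ge0$ on $\{\xi_j=1\}$. By the Poincar\'e--Miranda theorem, the functions $d_j$ have a common zero.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BA} C. Bick and P. Ashwin, Chaotic weak chimeras and their persistence in coupled populations of phase oscillators, \emph{Nonlinearity} 29 (2016), 1468--1486.

\bibitem{BPM} C. Bick, M.J. Panaggio and E.A. Martens, Chaos in Kuramoto oscillator networks, \emph{Chaos} 28 (2018), 071102.

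\bibitem{BDP} A. Boscaggin, W. Dambrosio and D. Papini, Asymptotic and chaotic solutions of a singularly perturbed Nagumo-type equation, arXiv:1503.05303 (2015).

\bibitem{BW} K. Burns and H. Weiss, A geometric criterion for positive topological entropy, \emph{Comm. Math. Phys.} 172 (1995), 95--118.

\bibitem{CGP} M. Carlu, F. Ginelli and A. Politi, Origin and scaling of chaos in weakly coupled phase oscillators, \emph{Phys. Rev. E} 97 (2018), 012203.

\bibitem{CY} J. Cheng and X.-S. Yang, Topological horseshoe induced by periodic switching between non-isochronous planar systems, arXiv:2604.26447 (2026).

\bibitem{Chi} H. Chiba, A proof of the Kuramoto conjecture for a bifurcation structure of the infinite-dimensional Kuramoto model, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 762--834.

\bibitem{Chir} B.V. Chirikov, A universal instability of many-dimensional oscillator systems, \emph{Phys. Rep.} 52 (1979), 263--379.

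\bibitem{DB} F. D\"orfler and F. Bullo, Synchronization in complex networks of phase oscillators: a survey, \emph{Automatica} 50 (2014), 1539--1564.

\bibitem{KY} J. Kennedy and J.A. Yorke, Topological horseshoes, \emph{Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.

\bibitem{KL} C. Kuehn and G. Landi, Unstable manifolds for the Kuramoto model: convergence to the Ott--Antonsen manifold, arXiv:2608.24453 (2026).

\bibitem{Kur} Y. Kuramoto, Self-entrainment of a population of coupled non-linear oscillators, Lecture Notes in Physics 39, Springer, 1975, 420--422.

\bibitem{MPT} Yu.L. Maistrenko, O.V. Popovych and P.A. Tass, Chaotic attractor in the Kuramoto model, \emph{Internat. J. Bifur. Chaos} 15 (2005), 3457--3466.

\bibitem{Mel} V.K. Melnikov, On the stability of the center for time-periodic perturbations, \emph{Trans. Moscow Math. Soc.} 12 (1963), 1--57.

\bibitem{NRT} S. Newhouse, D. Ruelle and F. Takens, Occurrence of strange Axiom A attractors near quasi periodic flows on $T^m$, $m\ge3$, \emph{Comm. Math. Phys.} 64 (1978), 35--40.

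\bibitem{NOEKP} E. Nijholt, J.L. Ocampo-Espindola, D. Eroglu, I.Z. Kiss and T. Pereira, Emergent hypernetworks in weakly coupled oscillators, \emph{Nature Commun.} 13 (2022), 4849.

\bibitem{PZ} D. Papini and F. Zanolin, Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells, \emph{Fixed Point Theory Appl.} 2004, 113--134.

\bibitem{PiZ} M. Pireddu and F. Zanolin, Cutting surfaces and applications to periodic points and chaotic-like dynamics, \emph{Topol. Methods Nonlinear Anal.} 30 (2007), 279--319.

\bibitem{PMT} O.V. Popovych, Yu.L. Maistrenko and P.A. Tass, Phase chaos in coupled oscillators, \emph{Phys. Rev. E} 71 (2005), 065201(R).

\bibitem{Rue} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Str} S.H. Strogatz, From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators, \emph{Phys. D} 143 (2000), 1--20.

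\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{WS} S. Watanabe and S.H. Strogatz, Constants of motion for superconducting Josephson arrays, \emph{Phys. D} 74 (1994), 197--253.

\bibitem{You} L.-S. Young, Entropy of continuous flows on compact 2-manifolds, \emph{Topology} 16 (1977), 469--471.

\end{thebibliography}

\end{document}
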